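\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Bernstein operators with prescribed nodes]{Bernstein operators for exponential polynomials with prescribed nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_0,\lambda_1$ be distinct real numbers and let $a=t_0<t_1<\dots<t_n=b$ be arbitrary points. Our first main result is that there is exactly one choice of further complex eigenvalues $\lambda_2,\dots,\lambda_n$, up to order, for which the exponential polynomials form a real extended Chebyshev system over $[a,b]$ with a Bernstein operator
\[
Bf=\sum_{k=0}^n\alpha_kf(t_k)p_{n,k},\qquad \alpha_k>0,
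\]
that has the given nodes and fixes $e^{\lambda_0x}$ and $e^{\lambda_1x}$. Equal and conjugate $\lambda_0,\lambda_1$ are covered as well. Thus these operators are classified by the partitions of $[a,b]$. The eigenvalues are those of a tridiagonal matrix, obtained by minimizing a strictly convex functional. The second main result is that a sequence of such operators converges to the identity if and only if its mesh tends to zero, with an error bound that does not depend on $\lambda_2,\dots,\lambda_n$. The third is that, among all these operators fixing $1$ and $x$, the classical one is the unique minimizer of the integrated second moment. No bound on the imaginary parts of $\lambda_2,\dots,\lambda_n$ is assumed.

2020 Mathematics Subject Classification: \emph{Primary: 41A36, Secondary: 41A50, 34C10, 37J35}

Key words and phrases: \emph{Bernstein operator, exponential polynomial, extended Chebyshev system, inverse problem, Toda lattice}
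\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda=(\lambda_0,\dots,\lambda_n)$ be a vector of complex numbers, called eigenvalues, and let
\[
E_\Lambda:=\Big\{f\in C^\infty(\mathbb R):\Big(\frac d{dx}-\lambda_0\Big)\cdots\Big(\frac d{dx}-\lambda_n\Big)f=0\Big\}
\]
be the associated space of \emph{exponential polynomials}. Suppose that $E_\Lambda$ is closed under complex conjugation and is an \emph{extended Chebyshev system} over $[a,b]$, so that its non-zero elements have at most $n$ zeros there, counted with multiplicity. Then it has a unique \emph{Bernstein basis} $p_{n,0},\dots,p_{n,n}$: the function $p_{n,k}$ vanishes to order exactly $k$ at $a$ and exactly $n-k$ at $b$, and $p_{n,k}^{(k)}(a)=1$. These functions are positive on $(a,b)$. Aldaz, Kounchev and Render \cite{AKR} introduced the \emph{Bernstein operator}
\begin{equation}
B_\Lambda f=\sum_{k=0}^n\alpha_kf(t_k)p_{n,k},\qquad a=t_0<\dots<t_n=b,\quad\alpha_k>0,
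\label{defB}
\end{equation}
whose nodes and weights are determined by the requirement that every element of $E_{(\lambda_0,\lambda_1)}$ be fixed. For $\Lambda=(0,\dots,0)$ it is the classical operator. They proved that $B_\Lambda$ exists if $\lambda_0\ne\lambda_1$ are real and $b-a<\pi/\max_j|\operatorname{Im}\lambda_j|$, and showed by an example that it need not exist on longer intervals. They also proved convergence under two hypotheses: that the mesh of the nodes tends to zero, and that certain boundary values of the basis functions satisfy an asymptotic relation. This leaves two basic questions. What are all the operators (\ref{defB}), and which sequences of them converge?

Later work has gone from the space to the operator. Existence was studied for general extended Chebyshev systems in \cite{AKR2} and \cite{Maz}. It comes down to the Chebyshev property of a derived space. For non-real eigenvalues this is the problem of the \emph{critical length}, see \cite{CMP} and \cite{BCM}. Convergence was established for equidistant eigenvalues by Morigi and Neamtu \cite{MN}, and for nested real M\"untz spaces satisfying the M\"untz condition by Ait-Haddou and Mazure, see \cite{Ait} and \cite{AM1}. In \cite{AM2} these two authors relate convergence to dimension elevation, and treat spaces obtained from a fixed $E_\Lambda$ by repeated integration.

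In this paper we go in the opposite direction, from the nodes to the space. Our first main result (Section 4, Theorem \ref{ThmMain}) says that
\begin{quote}
\emph{for fixed $\lambda_0,\lambda_1$, every partition $a=t_0<\dots<t_n=b$ is the set of nodes of exactly one operator $B_\Lambda$.}
\end{quote}
Moreover, the map from $\{\lambda_2,\dots,\lambda_n\}$ to $(t_1,\dots,t_{n-1})$ is a homeomorphism onto the open simplex. So the nodes are global coordinates on the set of all Bernstein operators for exponential polynomials, and data sampled at arbitrary points have a canonical Bernstein approximant. As a consequence we parametrize all real differential operators with constant coefficients that are disconjugate on a given interval (Section 7). Non-real eigenvalues are needed here already for $n=3$.

In these coordinates the second question has a simple answer. Let $h_{\min}$ and $h_{\max}$ be the smallest and the largest distance between consecutive nodes. If $\lambda_0=\lambda_1=0$ and $[a,b]=[0,1]$, we show that
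\begin{equation}
h_{\min}\,x(1-x)\le B_\Lambda\big((\cdot-x)^2\big)(x)\le h_{\max}\,x(1-x),
\label{introMom}
\end{equation}
whatever the other eigenvalues are. For the classical operator both sides equal $x(1-x)/n$. Our second main result (Section 5, Theorem \ref{ThmConv}) is that, for general $\lambda_0,\lambda_1$, convergence to the identity is equivalent to $h_{\max}\to0$. In particular, neither the second hypothesis in \cite[Theorem 23]{AKR} nor the bound on the imaginary parts is needed. The third main result (Section 6, Theorem \ref{ThmOpt}) is the sharp inequality
\[
\int_0^1B_\Lambda\big((\cdot-x)^2\big)(x)\,dx\ge\frac1{6n}
\]
for operators fixing $1$ and $x$. Equality holds only for the polynomials.

The closest earlier work known to us concerns the rational Bernstein operators of Pi\c tul and Sablonni\`ere \cite{PS}. Render \cite{Ren} observed that their nodes can be prescribed freely, and proved for them the upper bound in (\ref{introMom}) and the mesh criterion. In that setting a product formula gives the denominator, and hence the basis, in terms of the nodes. For exponential polynomials the relation between nodes and eigenvalues is transcendental, and a different method is required.

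Our method is to let the length $s$ of the interval vary. When $\lambda_0=\lambda_1=0$, the nodes $t_k(s)$ for $[0,s]$ turn out to satisfy
\[
\ddot t_k=\dot t_k(1-\dot t_k)\Big(\frac1{t_{k+1}-t_k}-\frac1{t_k-t_{k-1}}\Big),
\]
a system in which $\lambda_2,\dots,\lambda_n$ do not appear. They are its constants of motion. The system has a convex Lagrangian, so that prescribing the nodes becomes a convex boundary value problem. The lattice itself is not new: it belongs to Yamilov's list of integrable lattices of Toda type, see \cite{Yam}, \cite{Adl} and \cite{Sur}. Its connection with Bernstein operators appears to be new, and we verify directly all that we need about it. The search for global coordinates was suggested by Rietsch's parametrization of totally positive Toeplitz matrices \cite{Rie}, although that theorem is not used.

\section{Bernstein operators on subintervals}

Throughout, $n\ge2$, and $\lambda_0,\lambda_1$ are fixed numbers such that
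\begin{equation}
\lambda_0,\lambda_1\in\mathbb R,\qquad\text{or}\qquad\lambda_1=\overline{\lambda_0}\ \text{ and }\ (b-a)|\operatorname{Im}\lambda_0|<\pi .
\label{hyp}
\end{equation}
We write $U_1:=E_{(\lambda_0,\lambda_1)}$ and $q(z):=(z-\lambda_2)\cdots(z-\lambda_n)$. The space $E_\Lambda$ is closed under conjugation exactly when $q$ is real. We always assume this, and we consider only real-valued functions. The coefficients identify real monic polynomials of degree $n-1$ with points of $\mathbb R^{n-1}$.

\begin{definition}
The polynomial $q$, and also the vector $\Lambda$, is \emph{admissible} for $[a,b]$ if $E_\Lambda$ is an extended Chebyshev system over $[a,b]$ and there is an operator of the form (\ref{defB}) fixing every element of $U_1$. The set of admissible $q$ is denoted by $\mathcal A\subset\mathbb R^{n-1}$.
\end{definition}

We shall use the following form of a classical fact about the first conjugate point; see \cite[Theorems 2 and 5]{AKR} or \cite[Chapter 3]{Cop}.

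\begin{theorem}
\label{ThmEC}
A space $E_\Lambda$ closed under conjugation is an extended Chebyshev system over $[a,b]$ if and only if, for every $x\in(a,b]$ and every $k=0,\dots,n$, it contains a function vanishing to order exactly $k$ at $a$ and exactly $n-k$ at $x$.
\end{theorem}

Translation invariance allows us to take $[a,b]=[0,\ell]$. If $c=(\lambda_0+\lambda_1)/2$, then $E_\Lambda=e^{cx}E_{\Lambda-c}$ and
\begin{equation}
B_\Lambda f=e^{cx}B_{\Lambda-c}(e^{-cx}f),
\label{shift}
\end{equation}
with the same nodes. \emph{In the proofs and auxiliary statements we therefore assume that $[a,b]=[0,\ell]$ and $\lambda_0=-\lambda_1$.} Put $\kappa:=\lambda_0^2\in\mathbb R$, and define $S$ and $K$ by
\[
S''=\kappa S,\quad S(0)=0,\quad S'(0)=1,\qquad K:=S'/S .
\]
For $\kappa=0$ we have $S(h)=h$ and $K(h)=1/h$. By (\ref{hyp}), $S>0$ on $(0,\ell]$. Since $(S')^2-\kappa S^2=1$,
\begin{equation}
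K'=-S^{-2}=\kappa-K^2 .
\label{Kprime}
\end{equation}
Each $\phi\in U_1$ satisfies $\phi(y\pm h)=S'(h)\phi(y)\pm S(h)\phi'(y)$. Hence, for $0<h\le\ell$,
\begin{equation}
\phi'(y)=\frac{\phi(y+h)}{S(h)}-K(h)\phi(y)=K(h)\phi(y)-\frac{\phi(y-h)}{S(h)} .
\label{diffquot}
\end{equation}
The functions $f_0(x):=S'(x-\ell/2)$ and $f_1(x):=S(x-\ell/2)$ span $U_1$. On $[0,\ell]$ we have $f_0>0$, and $\xi:=f_1/f_0$ has derivative $f_0^{-2}>0$.

Suppose that $E_\Lambda$ is an extended Chebyshev system over $[0,\ell]$. Let $p_0,\dots,p_n$ be its Bernstein basis for $[0,s]$, where $0<s\le\ell$. Each $p_k$ solves a non-singular Hermite interpolation problem, so it depends smoothly on $s$ and on $q$. An element of $E_\Lambda$ with at least $i$ zeros at $0$ and at least $n-j$ zeros at $s$ is a combination of $p_i,\dots,p_j$. Write
\[
f_0=\sum_{k=0}^n\beta_kp_k,\qquad f_1=\sum_{k=0}^n\gamma_kp_k .
\]
Evaluation at the endpoints gives $\gamma_0/\beta_0=\xi(0)$ and $\gamma_n/\beta_n=\xi(s)$. Comparing coefficients, as in \cite{AKR} and \cite{AKR2}, we see that $q$ is admissible for $[0,s]$ if and only if
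\begin{equation}
\beta_0,\dots,\beta_n>0\qquad\text{and}\qquad\frac{\gamma_0}{\beta_0}<\dots<\frac{\gamma_n}{\beta_n} .
\label{crit}
\end{equation}
In that case the nodes and the weights are given by
\begin{equation}
\xi(t_k)=\gamma_k/\beta_k,\qquad\alpha_k=\beta_k/f_0(t_k).
\label{nodes}
\end{equation}

A dot will denote differentiation with respect to $s$. The next lemma is an infinitesimal version of de Casteljau subdivision.

\begin{lemma}
\label{LemMono}
Let $\sigma_k$ and $\rho_k>0$ be continuous functions on $(0,\ell]$, and let $\beta(s)$, $\gamma(s)$ be two solutions of
\[
\dot y_0=0,\qquad\dot y_k=\sigma_ky_k-\rho_ky_{k-1}\quad(k=1,\dots,n).
\]
If (\ref{crit}) holds for $s=\ell$, then it holds for all $s\in(0,\ell]$.
\end{lemma}

\begin{proof}
If $\dot w=\sigma w-r$ with $r\ge0$, then $w\exp(-\int\sigma)$ is non-increasing, so $w(\ell)>0$ implies $w>0$ on $(0,\ell]$. By induction on $k$ this gives $\beta_k>0$. The quotients $G_k=\gamma_k/\beta_k$ satisfy $\dot G_0=0$ and $\dot G_k=c_k(G_k-G_{k-1})$, where $c_k=\rho_k\beta_{k-1}/\beta_k>0$. So $w_k=G_k-G_{k-1}$ satisfies $\dot w_k=c_kw_k-c_{k-1}w_{k-1}$, the last term being absent for $k=1$. A second induction gives $w_k>0$.
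\end{proof}

\begin{proposition}
\label{PropSub}
If $q$ is admissible for $[0,\ell]$, then it is admissible for $[0,s]$ whenever $0<s\le\ell$, and the nodes $t_k(s)$ and the weights $\alpha_k(s)$ are smooth functions of $s$.
\end{proposition}

\begin{proof}
The function $p_n$ does not depend on $s$. For $1\le k\le n$, differentiation of the conditions defining $p_{k-1}$ shows that $\partial_sp_{k-1}$ has at least $k$ zeros at $0$ and at least $n-k$ zeros at $s$. Hence $\partial_sp_{k-1}=\rho_kp_k$. Differentiating the identity $p_{k-1}^{(n-k)}(s)=0$ we find
\[
\rho_k=-p_{k-1}^{(n-k+1)}(s)\big/p_k^{(n-k)}(s).
\]
This is positive, because $(-1)^{n-j}p_j^{(n-j)}(s)>0$ for all $j$. The coefficients $y_k(s)$ of a fixed function therefore satisfy $\dot y_0=0$ and $\dot y_k=-\rho_ky_{k-1}$. Now apply Lemma \ref{LemMono} and (\ref{nodes}).
\end{proof}

\begin{proposition}
\label{PropOpen}
The set $\mathcal A$ is open, and the nodes depend continuously on $q\in\mathcal A$.
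\end{proposition}

\begin{proof}
Let $q_m\to q$, and suppose that each of the spaces belonging to $q_m$ contains a non-zero function with $n+1$ zeros in $[0,\ell]$. Normalize the Cauchy data of these functions at $0$ to be unit vectors. A subsequence then converges, with all derivatives, to a non-zero element of $E_\Lambda$. By Rolle's theorem the limit has $n+1$ zeros in $[0,\ell]$, counted with multiplicity. So the Chebyshev property is an open condition on $q$. The rest follows from (\ref{crit}) and (\ref{nodes}).
\end{proof}

\section{Differential relations for the nodes}

Given smooth functions $0=t_0(s)<t_1(s)<\dots<t_n(s)=s$ on $(0,\ell]$, we put
\[
h_k:=t_{k+1}-t_k,\qquad\theta_k:=\dot t_k,\qquad K_k:=K(h_k).
\]
Note that $\theta_0=0$ and $\theta_n=1$.

\begin{definition}
Such a family $t=(t_0,\dots,t_n)$ is a \emph{trajectory} if $0<\theta_k<1$ and
\begin{equation}
\dot\theta_k=\theta_k(1-\theta_k)(K_k-K_{k-1})
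\label{toda}
\end{equation}
on $(0,\ell]$, for $k=1,\dots,n-1$. Its \emph{endpoint} is $t(\ell)$.
\end{definition}

To any family $t$ as above we attach two bidiagonal matrices $P(s)$ and $Q(s)$, with indices $0,\dots,n$, by
\begin{align*}
(Py)_k&:=(1-\theta_k)\Big(\frac{y_{k+1}}{S(h_k)}-K_ky_k\Big)\quad(k<n),&(Py)_n&:=0,\\
(Qy)_k&:=\theta_k\Big(K_{k-1}y_k-\frac{y_{k-1}}{S(h_{k-1})}\Big)\quad(k>0),&(Qy)_0&:=0 .
\end{align*}
Their sum $J:=P+Q$ is tridiagonal. Its entries are
\[
J_{k,k+1}=A_k,\qquad J_{k,k-1}=-C_k,\qquad J_{kk}=\theta_kK_{k-1}-(1-\theta_k)K_k,
\]
where
\[
A_k:=\frac{1-\theta_k}{S(h_k)},\qquad C_k:=\frac{\theta_k}{S(h_{k-1})} .
\]
Here and below, terms containing one of the vanishing factors $\theta_0$, $1-\theta_n$ are omitted.

\begin{lemma}
\label{LemLax}
Suppose that $0<\theta_k<1$ for $k=1,\dots,n-1$. Then (\ref{toda}) is equivalent to
\begin{equation}
\dot J=QP-PQ .
\label{lax}
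\end{equation}
\end{lemma}

\begin{proof}
Both sides of (\ref{lax}) are tridiagonal. The entries $(k,k+1)$ and $(k,k-1)$ of this equation read
\[
\frac{\dot A_k}{A_k}=\theta_kK_{k-1}-\theta_{k+1}K_k,\qquad
\frac{\dot C_k}{C_k}=(1-\theta_k)K_k-(1-\theta_{k-1})K_{k-1}.
\]
On the other hand, by definition,
\[
\frac{\dot A_k}{A_k}=-\frac{\dot\theta_k}{1-\theta_k}-(\theta_{k+1}-\theta_k)K_k,\qquad
\frac{\dot C_k}{C_k}=\frac{\dot\theta_k}{\theta_k}-(\theta_k-\theta_{k-1})K_{k-1}.
\]
So the equations for $A_0$ and $C_n$ always hold, and for $1\le k\le n-1$ each of the two equations is equivalent to (\ref{toda}).

It remains to deduce the diagonal entries of (\ref{lax}) from (\ref{toda}). By (\ref{Kprime}),
\[
\dot\theta_k(K_{k-1}+K_k)=\theta_k(1-\theta_k)\big(S(h_k)^{-2}-S(h_{k-1})^{-2}\big).
\]
Therefore
\begin{align*}
\dot J_{kk}&=\dot\theta_k(K_{k-1}+K_k)-\frac{\theta_k(\theta_k-\theta_{k-1})}{S(h_{k-1})^2}+\frac{(1-\theta_k)(\theta_{k+1}-\theta_k)}{S(h_k)^2}\\
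&=A_kC_{k+1}-A_{k-1}C_k=(QP-PQ)_{kk}.
\end{align*}
This includes $k=0$ and $k=n$, with the convention above.
\end{proof}

Equation (\ref{lax}) is the compatibility condition of the linear system
\begin{equation}
\partial_uF=P(v-u)F,\qquad\partial_vF=Q(v-u)F
\label{linear}
\end{equation}
for a vector function $F(u,v)$ on the strip $0<v-u\le\ell$. By (\ref{diffquot}), for any family $t$ and any $\phi\in U_1$, this system has the solution
\begin{equation}
F_k(u,v)=\phi\big(u+t_k(v-u)\big).
\label{special}
\end{equation}
In (\ref{special}), $t_k(v-u)$ is the value of the function $t_k$ at $v-u$.

Let now $q$ be admissible, and let $t_k(s)$ be its nodes for $[0,s]$. By translation, $q$ is admissible for every $[u,v]$ with $0<v-u\le\ell$. We denote the weighted basis functions $\alpha_kp_k$ for this interval by $N_k=N_k^{u,v}$, so that the Bernstein operator for $[u,v]$ is
\[
f\longmapsto\sum_{k=0}^nf\big(u+t_k(v-u)\big)N_k^{u,v}.
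\]

\begin{proposition}
\label{PropDirect}
Let $q$ be admissible. Then its nodes $t_k(s)$ form a trajectory. For $f\in E_\Lambda$, the coefficients in the expansion $f=\sum_kF_k(u,v)N_k^{u,v}$ satisfy (\ref{linear}). The matrix of $d/dx$ in the basis $N_k^{u,v}$ is $J(v-u)$; in particular, its characteristic polynomial is $(z^2-\kappa)q(z)$.
\end{proposition}

\begin{proof}
The function $\partial_vN_k$ has at least $k$ zeros at $u$ and at least $n-k-1$ zeros at $v$, so it is a combination of $N_k$ and $N_{k+1}$. Differentiating the expansion of $f$, we conclude that $\partial_vF_k$ is a combination of $F_{k-1}$ and $F_k$, with coefficients independent of $f$. For $f=\phi\in U_1$ the $F_k$ are given by (\ref{special}), and so $\partial_vF_k=(QF)_k$. As $\phi$ varies, the pair $(F_{k-1},F_k)$ takes every value in $\mathbb R^2$, since $S(h_{k-1})\ne0$. Hence $\partial_vF_k=(QF)_k$ for all $f\in E_\Lambda$. For $k=0$ only $F_0$ occurs, and the conclusion is the same. Likewise, $\partial_uN_k$ is a combination of $N_{k-1}$ and $N_k$, and we obtain $\partial_uF=PF$.

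The coefficient vector of $f(\cdot+\varepsilon)$ for $[u,v]$ is $F(u+\varepsilon,v+\varepsilon)$. So the coefficient vector of $f'$ is $JF$. Expanding $N_{k+1}'$ and $N_{k-1}'$, and comparing the lowest order terms at $u$ and at $v$ respectively, we get
\[
A_k=\frac{N_{k+1}^{(k+1)}(u)}{N_k^{(k)}(u)}>0,\qquad C_k=-\frac{N_{k-1}^{(n-k+1)}(v)}{N_k^{(n-k)}(v)}>0 .
\]
Thus $0<\theta_k<1$ for $1\le k\le n-1$. Finally, $\partial_v\partial_uF=\partial_u\partial_vF$ means that $(\dot P+PQ)F=(-\dot Q+QP)F$. At a given point $F$ is an arbitrary vector, so (\ref{lax}) holds, and Lemma \ref{LemLax} gives (\ref{toda}).
\end{proof}

The following estimate says that the nodes become more evenly spaced when the interval shrinks. It is used both in the construction and in the error bounds.

\begin{proposition}
\label{PropGap}
Along a trajectory, the sum $H_j(s)$ of the $j$ largest of the numbers $h_0(s),\dots,h_{n-1}(s)$ is a convex function of $s$, for each $j$. Consequently
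\begin{equation}
\frac s\ell\min_ih_i(\ell)\le h_k(s)\le\frac s\ell\max_ih_i(\ell),\qquad
\sum_kh_k(s)^2\le\frac{s^2}{\ell^2}\sum_kh_k(\ell)^2 .
\label{gaps}
\end{equation}
\end{proposition}

\begin{proof}
Fix $s_0\in(0,\ell)$, and let $I$ be the index set of $j$ largest gaps at $s_0$. Then $\sum_{k\in I}h_k\le H_j$, with equality at $s_0$. Moreover
\[
\sum_{k\in I}\ddot h_k=\sum_{k=1}^{n-1}\ddot t_k\big(\mathbf 1_I(k-1)-\mathbf 1_I(k)\big).
\]
Since $K$ decreases, (\ref{toda}) shows that $\ddot t_k$ has the sign of $h_{k-1}-h_k$. So every term on the right is non-negative at $s_0$. It follows that $H_j+\varepsilon s^2-L$ has no local maximum in $(0,\ell)$, for any $\varepsilon>0$ and any affine function $L$. Hence $H_j$ is convex.

As $H_j(s)\to0$ for $s\to0$, we obtain $H_j(s)/s\le H_j(\ell)/\ell$, with equality for $j=n$. This says that the vector $(h_k(s)/s)$ is majorized by $(h_k(\ell)/\ell)$. The cases $j=n-1$ and $j=1$ give the first assertion in (\ref{gaps}). The second is the Hardy--Littlewood--P\'olya inequality for the convex function $x^2$.
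\end{proof}

In terms of $\mu_k:=\log\big(\theta_k/(1-\theta_k)\big)$, the equations of a trajectory are
\begin{equation}
\dot t_k=\frac{e^{\mu_k}}{1+e^{\mu_k}},\qquad\dot\mu_k=K(h_k)-K(h_{k-1})\qquad(k=1,\dots,n-1).
\label{first}
\end{equation}

\begin{lemma}
\label{LemMu}
If a trajectory satisfies $\min_kh_k(\ell)\ge\delta\ell$ with $\delta>0$, then
\[
h_k(s)\ge\delta s,\qquad|\dot\mu_k(s)|\le C/s,\qquad|\mu_k(s)|\le C\big(1+\log(\ell/s)\big),
\]
where $C$ depends only on $\delta$, $\kappa$ and $\ell$.
\end{lemma}

\begin{proof}
The first bound is contained in (\ref{gaps}). The second follows from it, because $hK(h)$ is bounded on $(0,\ell]$. Let $1\le k\le n-1$ and $s_0=\delta\ell/2$. The functions $t_k(s)$ and $s-t_k(s)$ are at most $s_0$ at $s=s_0$, and at least $\delta\ell$ at $s=\ell$. So the mean value of $\theta_k$ over $[s_0,\ell]$ lies in $[\delta/2,1-\delta/2]$, and $|\mu_k|\le\log(2/\delta)$ at some point of $[s_0,\ell]$. Integration of $\dot\mu_k$ from this point gives the third bound.
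\end{proof}

\section{Construction of the Bernstein operator with given nodes}

We first prove the converse of Proposition \ref{PropDirect}. The main point is that the two ends of the system (\ref{linear}) describe the same function.

\begin{proposition}
\label{PropInverse}
For every trajectory $t$, the characteristic polynomial $\chi$ of $J(\ell)$ has the form $(z^2-\kappa)q(z)$ with $q$ admissible. For $0<s\le\ell$, the Bernstein operator of $q$ on $[0,s]$ has the nodes $t_k(s)$ and the weights $\alpha_k=A_0(s)\cdots A_{k-1}(s)$, with $\alpha_0=1$.
\end{proposition}

\begin{proof}
1. Let $R(s)$ be the matrix solution of $\dot R=QR$, $R(\ell)=\mathrm{Id}$. By Lemma \ref{LemLax}, $\dot J=QJ-JQ$. So $R^{-1}JR$ is constant, that is, $J(s)R(s)=R(s)J(\ell)$. It follows that
\[
F(u,v)=R(v-u)e^{uJ(\ell)}y,\qquad y\in\mathbb R^{n+1},
\]
satisfies $\partial_vF=QF$ and $(\partial_u+\partial_v)F=JF$, and hence (\ref{linear}). A solution of (\ref{linear}) is determined by its value at one point, so these are all the solutions. Their value at any one point of the strip can be prescribed.

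The first row of $Q$ and the last row of $P$ vanish. Therefore $F_0(u,v)=f(u)$ and $F_n(u,v)=g(v)$, where
\[
f(u)=\big(e^{uJ(\ell)}y\big)_0,\qquad g(v)=\big(e^{(v-\ell)J(\ell)}y\big)_n .
\]
By the Cayley--Hamilton theorem, $f$ belongs to the kernel $E$ of $\chi(d/dx)$.

2. We claim that $f=g$. The system (\ref{linear}) is invariant under $(u,v)\mapsto(u+\varepsilon,v+\varepsilon)$, so it suffices to prove that $f(0)=g(0)$ for every solution. Put $\beta_k(s)=f_0(t_k(s))$ and $\gamma_k(s)=f_1(t_k(s))$. By (\ref{special}), the vectors $\beta$, $\gamma$ and $F(0,s)$ all solve the system $\dot y=Qy$. This system has the form considered in Lemma \ref{LemMono}, with $\rho_k=C_k$. For $M$ large, both pairs $\beta$, $M\gamma\pm F(0,\cdot)$ satisfy (\ref{crit}) at $s=\ell$, and hence for all $s$. Comparing the first quotient with the last one, we get
\[
\Big|\frac{g(s)}{f_0(s)}-\frac{f(0)}{f_0(0)}\Big|<M\big(\xi(s)-\xi(0)\big).
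\]
The claim follows on letting $s\to0$.

3. We have $(\partial_u+\partial_v)^jF=J(v-u)^jF$ for every $j$. Together with step 2 this gives
\[
f^{(j)}(0)=\big(J(s)^jF(0,s)\big)_0,\qquad f^{(j)}(s)=\big(J(s)^jF(0,s)\big)_n .
\]
Fix $s$, and let $N_k\in E$ be the function $f$ belonging to the solution for which $F(0,s)$ is the $k$-th unit vector. Since $J$ is tridiagonal, $N_k$ has at least $k$ zeros at $0$ and at least $n-k$ zeros at $s$, and
\[
N_k^{(k)}(0)=A_0\cdots A_{k-1}>0,\qquad N_k^{(n-k)}(s)=(-1)^{n-k}C_{k+1}\cdots C_n\ne0 .
\]
This holds for each $s\in(0,\ell]$. By Theorem \ref{ThmEC}, $E$ is an extended Chebyshev system over $[0,\ell]$, and $N_k=A_0\cdots A_{k-1}\,p_k$.

For the solution (\ref{special}) we have $f=\phi$. Hence $U_1\subset E$, so that $z^2-\kappa$ divides $\chi$. By linearity, $\phi=\sum_k\phi(t_k(s))N_k$ for all $\phi\in U_1$, which is the required reproducing property.
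\end{proof}

Propositions \ref{PropDirect} and \ref{PropInverse} put the admissible polynomials in one-to-one correspondence with the trajectories. We now show that a trajectory is determined by its endpoint.

For $\tau=(\tau_0,\dots,\tau_n)$ with $0=\tau_0<\dots<\tau_n=\ell$, let $\mathcal P(\tau)$ be the convex set of Lipschitz paths $y:[0,\ell]\to\mathbb R^{n+1}$ such that
\[
0=y_0(s)\le\dots\le y_n(s)=s,\qquad0\le\dot y_k\le1\ \text{a.e.},\qquad y(\ell)=\tau .
\]
With $\eta(\theta):=\theta\log\theta+(1-\theta)\log(1-\theta)$, define
\begin{equation}
\mathcal I(y):=\int_0^\ell\Big(\sum_{k=1}^{n-1}\eta(\dot y_k)-\sum_{k=0}^{n-1}\log S(y_{k+1}-y_k)\Big)ds .
\label{action}
\end{equation}
The integrand is bounded below, and the value $+\infty$ is allowed. The function $\eta$ is strictly convex on $[0,1]$, and $-\log S$ is convex by (\ref{Kprime}).

\begin{proposition}
\label{PropMin}
A trajectory $t$ with endpoint $\tau$ is the unique minimizer of $\mathcal I$ on $\mathcal P(\tau)$. In particular, two trajectories with the same endpoint coincide.
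\end{proposition}

\begin{proof}
Setting $t(0)=0$, we have $t\in\mathcal P(\tau)$, and $\mathcal I(t)$ is finite by Lemma \ref{LemMu}. Let $y\in\mathcal P(\tau)$ and $z=y-t$, so that $z_0=z_n=0$. Note that $\eta'(\theta_k)=\mu_k$. By convexity and (\ref{first}), the integrand of $\mathcal I(y)$ minus that of $\mathcal I(t)$ is at least
\[
\sum_{k=1}^{n-1}\mu_k\dot z_k-\sum_{k=0}^{n-1}K(h_k)(z_{k+1}-z_k)=\frac d{ds}\sum_{k=1}^{n-1}\mu_kz_k .
\]
The inequality is strict wherever $\dot z\ne0$. We have $z(\ell)=0$ and $|z_k(s)|\le s$. By Lemma \ref{LemMu}, the right hand side is therefore integrable, and its integral over $(0,\ell)$ is zero. Hence $\mathcal I(y)\ge\mathcal I(t)$, with equality only if $\dot z=0$ a.e., that is, if $y=t$.
\end{proof}

We come to the first main result.

\begin{theorem}
\label{ThmMain}
Let $\lambda_0,\lambda_1$ satisfy (\ref{hyp}), and let $a=\tau_0<\tau_1<\dots<\tau_n=b$ be arbitrary points. Then there exist complex numbers $\lambda_2,\dots,\lambda_n$, unique up to order, such that $\Lambda=(\lambda_0,\dots,\lambda_n)$ is admissible for $[a,b]$ and $B_\Lambda$ has the nodes $\tau_0,\dots,\tau_n$. The map sending $q$ to its interior nodes is a homeomorphism of $\mathcal A$ onto
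\[
\Sigma:=\{(\tau_1,\dots,\tau_{n-1}):a<\tau_1<\dots<\tau_{n-1}<b\}.
\]
In the normalization $[a,b]=[0,\ell]$, $\lambda_0=-\lambda_1$, the operator is found as follows. The functional (\ref{action}) has a unique minimizer on $\mathcal P(\tau)$, and this minimizer is a trajectory. The numbers $\lambda_0,\dots,\lambda_n$ are the eigenvalues of its matrix $J(\ell)$, and $\alpha_k=A_0(\ell)\cdots A_{k-1}(\ell)$.
\end{theorem}

\begin{proof}
Let $\nu:\mathcal A\to\Sigma$ be the map in question. If two admissible polynomials have the same nodes, their trajectories coincide by Proposition \ref{PropMin}. Then the matrices $J(\ell)$ coincide, and so do the polynomials, by Proposition \ref{PropDirect}. Thus $\nu$ is injective. By Proposition \ref{PropOpen} and Brouwer's theorem on the invariance of domain, $\nu(\mathcal A)$ is open, and $\nu$ is a homeomorphism onto it.

By Propositions \ref{PropDirect} and \ref{PropInverse}, $\nu(\mathcal A)$ is the set of endpoints of trajectories. It is not empty, because $t_k(s)=ks/n$ is a trajectory. We show that it is closed in $\Sigma$. Let $t^{(m)}$ be trajectories whose endpoints converge to a point of $\Sigma$. Then Lemma \ref{LemMu} holds for all of them with the same $\delta$. So the functions $t_k^{(m)}$ and $\mu_k^{(m)}$ are uniformly bounded and uniformly Lipschitz on every interval $[\varepsilon,\ell]$. A subsequence converges uniformly on each of these intervals. The limit satisfies $h_k(s)\ge\delta s$ and the integrated form of (\ref{first}). Hence it is a trajectory, and it has the required endpoint.

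Since $\Sigma$ is connected, $\nu(\mathcal A)=\Sigma$. The last assertions follow from Propositions \ref{PropMin} and \ref{PropInverse}.
\end{proof}

\section{Convergence of the Bernstein operators}

The second moment of the operator can be computed along the trajectory. Put
\[
g_x(y):=4S\Big(\frac{y-x}2\Big)^2,\qquad T(h):=\frac{4S(h/2)^2}{S(h)} .
\]
For $\kappa=0$ these are $(y-x)^2$ and $h$. In general $g_x''-\kappa g_x=2$, so the difference of any two of the functions $g_x$ lies in $U_1$. Let $q$ be admissible, and for $x\in[u,v]$ define
\[
V(u,v;x):=\sum_{k=0}^ng_x\big(u+t_k(v-u)\big)N_k^{u,v}(x).
\]
At $x=u$ and at $x=v$ only one basis function is non-zero, and its node is $x$. So $V$ vanishes at these two points.

\begin{lemma}
\label{LemV}
With $\theta_k$ and $h_k$ evaluated at $s=v-u$, we have
\begin{equation}
\Gamma(u,v;x):=(\partial_v-\partial_u)V=\sum_{k=0}^n\big[\theta_kT(h_{k-1})+(1-\theta_k)T(h_k)\big]N_k^{u,v}(x).
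\label{Gamma}
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be the row vector of the functions $N_k^{u,v}$. For $f\in E_\Lambda$ the product $NF=f$ does not depend on $u$ and $v$. So Proposition \ref{PropDirect} gives $\partial_vN=-NQ$ and $\partial_uN=-NP$. Let $x_k=u+t_k(v-u)$, and let $G$ be the vector with entries $g_x(x_k)$. Then
\[
\partial_vV=\sum_{k=0}^n\big[\theta_kg_x'(x_k)-(QG)_k\big]N_k(x).
\]
The $k$-th bracket is a linear functional applied to $g_x$, and by (\ref{diffquot}) this functional vanishes on $U_1$. We may therefore replace $g_x$ in it by $g_{x_k}$, which has a double zero at $x_k$. The result is $\theta_kg_{x_k}(x_{k-1})/S(h_{k-1})=\theta_kT(h_{k-1})$. In the same way, $\partial_uV=-\sum_k(1-\theta_k)T(h_k)N_k(x)$.
\end{proof}

As in the introduction, $h_{\min}$ and $h_{\max}$ are the extreme distances between consecutive nodes of $B_\Lambda$ on $[a,b]$. In this section $C$ denotes constants depending only on $\lambda_0$, $\lambda_1$ and $b-a$. In particular they are independent of $n$ and of $\lambda_2,\dots,\lambda_n$.

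\begin{theorem}
\label{ThmMom}
Let $\Lambda$ be admissible for $[a,b]$, and put $w(x):=(x-a)(b-x)/(b-a)$. Then
\[
B_\Lambda\big((\cdot-x)^2\big)(x)\le C\,h_{\max}\,w(x)\qquad(a\le x\le b).
\]
If $\lambda_0=\lambda_1=0$, then
\[
h_{\min}\,w(x)\le B_\Lambda\big((\cdot-x)^2\big)(x)\le h_{\max}\,w(x).
\]
\end{theorem}

\begin{proof}
The reduction (\ref{shift}) changes the moment by a factor of at most $e^{|c|\ell}$, so we may use our normalization. By continuity we may also assume that $x\ne\ell/2$. Put $d=\min(x,\ell-x)$. Then $x$ is an endpoint of $[d,\ell-d]$, and therefore
\begin{equation}
V(0,\ell;x)=\int_0^d\Gamma(r,\ell-r;x)\,dr .
\label{Vint}
\end{equation}

If $\kappa=0$, then $\sum_kN_k=1$. So by (\ref{Gamma}), $\Gamma(r,\ell-r;x)$ is a convex combination of the gaps $h_k(\ell-2r)$. By (\ref{gaps}) it lies between $h_{\min}(\ell-2r)/\ell$ and $h_{\max}(\ell-2r)/\ell$. Since
\[
\int_0^d\frac{\ell-2r}\ell\,dr=\frac{x(\ell-x)}\ell=w(x),
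\]
the second assertion follows.

For general $\kappa$ we have $T(h)\le Ch$ on $(0,\ell]$, and $(y-x)^2\le Cg_x(y)$ for $x,y\in[0,\ell]$. The operator for $[u,v]\subset[0,\ell]$ is positive and fixes $f_0$, so on $[u,v]$
\begin{equation}
\sum_kN_k^{u,v}\le\max_{[0,\ell]}f_0\big/\min_{[0,\ell]}f_0 .
\label{norm}
\end{equation}
Hence $\Gamma(r,\ell-r;x)\le Ch_{\max}(\ell-2r)/\ell$, and (\ref{Vint}) gives the first assertion.
\end{proof}

The second main result now follows by the usual arguments for positive operators, as in \cite{Ren}. We write $\omega(f,\cdot)$ for the modulus of continuity.

\begin{theorem}
\label{ThmConv}
Let $\lambda_0,\lambda_1$ satisfy (\ref{hyp}). For every admissible $\Lambda$ and every $f\in C[a,b]$,
\[
|B_\Lambda f(x)-f(x)|\le C\Big(\omega\big(f,\sqrt{h_{\max}w(x)}\big)+h_{\max}\,w(x)\,|f(x)|\Big).
\]
Let $\Lambda^{(m)}$ be any sequence of admissible vectors beginning with $\lambda_0,\lambda_1$. Then $B_{\Lambda^{(m)}}f\to f$ uniformly for every $f\in C[a,b]$ if and only if $h_{\max}(\Lambda^{(m)})\to0$.
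\end{theorem}

\begin{proof}
The operator interpolates at $a$ and $b$. Fix $x\in(a,b)$ and put $\delta^2=h_{\max}w(x)$. Choose $\phi\in U_1$ with $\phi(x)=1$ and $\phi'(x)=0$. Then $|1-\phi(y)|\le C(y-x)^2$ on $[a,b]$, and $B_\Lambda\phi=\phi$. So Theorem \ref{ThmMom} gives $|B_\Lambda1(x)-1|\le C\delta^2$; in particular $B_\Lambda1(x)\le C$. Applying $B_\Lambda$ to the inequality
\[
|f(y)-f(x)|\le\big(1+\delta^{-2}(y-x)^2\big)\,\omega(f,\delta)
\]
and using Theorem \ref{ThmMom} again, we obtain the estimate. It implies convergence when $h_{\max}\to0$.

If $h_{\max}$ does not tend to zero, there is an open subinterval of $[a,b]$ that is free of nodes for infinitely many $m$. A non-zero continuous function supported in this subinterval is annihilated by all the corresponding operators.
\end{proof}

\section{Equidistant nodes}

For the equidistant eigenvalues $\lambda_0+j(\lambda_1-\lambda_0)/n$, $j=0,\dots,n$, the Bernstein operator is the one of Morigi and Neamtu \cite{MN}, and its nodes are equidistant; see also \cite[Proposition 24]{AKR}. In our normalization its weighted basis is
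\[
N_k(x)=\binom nk\frac{S(x/n)^k\,S((\ell-x)/n)^{n-k}}{S(\ell/n)^n}.
\]
Theorem \ref{ThmMain} supplies the converse: equidistant nodes occur for no other eigenvalues. For $\lambda_0=\lambda_1=0$ this operator is the classical one, and our third main result shows that it is extremal.

\begin{theorem}
\label{ThmOpt}
Let $\Lambda=(0,0,\lambda_2,\dots,\lambda_n)$ be admissible for $[a,b]$, with nodes $t_0,\dots,t_n$. Then
\[
\frac{(b-a)^3}{6n}\le\int_a^bB_\Lambda\big((\cdot-x)^2\big)(x)\,dx\le\frac{b-a}6\sum_{k=0}^{n-1}(t_{k+1}-t_k)^2 .
\]
Equality holds on the left if and only if $\lambda_2=\dots=\lambda_n=0$.
\end{theorem}

\begin{proof}
By translation invariance, the integral $\int_u^vV(u,v;x)\,dx$ depends only on $v-u$. Call it $W(v-u)$. Apply $\partial_v-\partial_u$ to it. There are no boundary terms, because $V$ vanishes at $x=u$ and $x=v$. Thus
\[
2\dot W(s)=\int_0^s\Gamma(0,s;x)\,dx .
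\]
Collecting the terms in (\ref{Gamma}) that contain $h_k$, we get
\[
\Gamma=\sum_{k=0}^{n-1}h_k^2\,m_k,\qquad m_k:=\frac{(1-\theta_k)N_k+\theta_{k+1}N_{k+1}}{h_k}.
\]
The matrix $J$ maps the coefficient vector of $N_{k+1}+\dots+N_n$ to that of $m_k$. So by Proposition \ref{PropDirect}, $m_k$ is the derivative of $N_{k+1}+\dots+N_n$. This sum equals $0$ at $x=0$ and $1$ at $x=s$, and hence $\int_0^sm_k\,dx=1$. Since $0\le W(s)\le s^3$, we arrive at the identity
\begin{equation}
\int_0^\ell B_\Lambda\big((\cdot-x)^2\big)(x)\,dx=\frac12\int_0^\ell\sum_{k=0}^{n-1}h_k(s)^2\,ds .
\label{energy}
\end{equation}
The upper bound follows from (\ref{gaps}). For the lower bound, recall that $\sum_kh_k(s)=s$, so that $\sum_kh_k(s)^2\ge s^2/n$. Equality after integration forces $h_k(s)=s/n$ for all $k$ and $s$. Then the nodes are equidistant, and Theorem \ref{ThmMain} gives $\Lambda=(0,\dots,0)$. For this vector the two bounds coincide.
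\end{proof}

If $f\in C^2[a,b]$ and $f''\ge\sigma>0$, then Taylor's formula gives $B_\Lambda f(x)-f(x)\ge\frac\sigma2B_\Lambda((\cdot-x)^2)(x)$ for these operators. Therefore
\[
\|B_\Lambda f-f\|_\infty\ge\frac{\sigma(b-a)^2}{12n}.
\]
No choice of complex eigenvalues can improve the classical order $1/n$.

\section{Disconjugate operators and the critical length}

In this section $\lambda_0=\lambda_1=0$, and $E(q)$ denotes the kernel of $q(d/dx)$, a space of dimension $n-1$. The operator $q(d/dx)$ is called \emph{disconjugate} on an interval if $E(q)$ is an extended Chebyshev system there. The equivalence in the next proposition is known, see \cite{Maz} and \cite{AKR2}. We include a proof because it identifies the nodes.

\begin{proposition}
\label{PropCent}
A real monic polynomial $q$ is admissible for $[0,\ell]$ if and only if $q(d/dx)$ is disconjugate on $[0,\ell]$. In that case let $\varphi_1,\dots,\varphi_{n-1}$ be the Bernstein basis of $E(q)$, rescaled so that $\int_0^\ell\varphi_k=1$. Then
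\[
t_k=\int_0^\ell x\,\varphi_k(x)\,dx\qquad(k=1,\dots,n-1).
\]
\end{proposition}

\begin{proof}
Let $q$ be admissible, and consider its operator on $[0,s]$, where $0<s\le\ell$. For $1\le k\le n-1$ put $\psi_k=\sum_{j>k}(t_j-t_k)N_j$. This function vanishes to order exactly $k+1$ at $0$. The difference $\psi_k-(x-t_k)=\sum_{j<k}(t_k-t_j)N_j$ vanishes to order exactly $n-k+1$ at $s$. So $\psi_k''\in E(q)$ vanishes to order exactly $k-1$ at $0$ and $n-k-1$ at $s$. By Theorem \ref{ThmEC}, $q(d/dx)$ is disconjugate. For $s=\ell$, integration by parts gives $\int_0^\ell\psi_k''=1$ and $\int_0^\ell x\psi_k''=t_k$. Hence $\psi_k''=\varphi_k$, and the formula follows.

Conversely, let $q(d/dx)$ be disconjugate. By Rolle's theorem $E_\Lambda$ is an extended Chebyshev system. Define $t_1,\dots,t_{n-1}$ by the formula, and put $t_0=0$, $t_n=\ell$. The function $\varphi_{k+1}-\varphi_k$ has $n-3$ zeros at the endpoints, and so at most one in $(0,\ell)$. It is negative near $0$ and has integral zero. Hence $t_k<t_{k+1}$. Put
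\[
\psi_0=x,\qquad\psi_k(x)=\int_0^x(x-y)\varphi_k(y)\,dy,\qquad\psi_n=0,
\]
and
\[
\zeta_{-1}=1,\qquad\zeta_k=\frac{\psi_k-\psi_{k+1}}{t_{k+1}-t_k}\quad(0\le k<n),\qquad\zeta_n=0 .
\]
For $k<n$, the function $\zeta_k$ vanishes to order exactly $k+1$ at $0$, with a positive leading coefficient. Since $\psi_k-(x-t_k)$ has at least $n-k+1$ zeros at $\ell$, the function $\zeta_k-1$ has at least $n-k$ zeros there. So $N_k:=\zeta_{k-1}-\zeta_k$ is a positive multiple of $p_k$. Finally, $\sum_kN_k=1$ and $\sum_kt_kN_k=\psi_0=x$.
\end{proof}

Theorem \ref{ThmMain} thus contains a statement in which no Bernstein operator appears.

\begin{corollary}
Let $m\ge1$. Assign to each real monic differential operator of order $m$ with constant coefficients, disconjugate on $[a,b]$, the centroids of the $m$ Bernstein basis functions of its kernel. This map is a homeomorphism onto the set of all $(\tau_1,\dots,\tau_m)$ with $a<\tau_1<\dots<\tau_m<b$.
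\end{corollary}

The \emph{critical length} $\ell^*$ of $E(q)$ is the supremum of the lengths of the intervals on which $q(d/dx)$ is disconjugate. It is positive by \cite[Theorem 9]{AKR}. The next result identifies it as the first collision time of the lattice (\ref{toda}).

\begin{corollary}
The smallest gap $\min_kh_k(s)$ is a positive concave function on $(0,\ell^*)$. If $\ell^*<\infty$, it tends to zero as $s\uparrow\ell^*$.
\end{corollary}

\begin{proof}
The smallest gap equals $s-H_{n-1}(s)$, which is concave by Proposition \ref{PropGap}. For $s<\ell^*$ the polynomial $q_s(z)=s^{n-1}q(z/s)$ is admissible for $[0,1]$, with nodes $t_k(s)/s$. If the smallest gap did not tend to zero, these nodes would have a limit point in $\Sigma$ as $s\uparrow\ell^*$. By Theorem \ref{ThmMain}, $q_{\ell^*}$ would be admissible for $[0,1]$. By Proposition \ref{PropOpen} the same would hold for some $q_s$ with $s>\ell^*$, contrary to the definition of $\ell^*$.
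\end{proof}

\section{Final remarks}

Theorem \ref{ThmMain} would be false if only real eigenvalues were allowed.

\begin{example}
Let $[a,b]=[0,1]$ and $\Lambda=(0,0,i\omega,-i\omega)$, with $0<\omega<\pi$. By Proposition \ref{PropCent} the interior nodes are $\tau$ and $1-\tau$, where
\[
\tau=\frac{\omega-\sin\omega}{\omega(1-\cos\omega)} .
\]
This expression tends to $1/3$ as $\omega\to0$ and to $1/2$ as $\omega\to\pi$. By uniqueness, the nodes $0,\tau,1-\tau,1$ with $1/3<\tau<1/2$ belong to no vector $(0,0,\lambda_2,\lambda_3)$ with real entries.
\end{example}

Ait-Haddou, Mazure and Render \cite{AMR} showed, by means of rational spaces, that the density of a nested sequence of extended Chebyshev systems does not imply the convergence of its Bernstein operators. The same failure occurs for exponential polynomials, so density cannot replace the mesh condition in Theorem \ref{ThmConv}.

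\begin{example}
Let $\pi<\ell<2\pi$ and $\Lambda^{(m)}=(0,0,0,\pm i,\dots,\pm mi)$. Here $E(q)$ is the space of trigonometric polynomials of degree at most $m$, which is an extended Chebyshev system over $[0,\ell]$. So all the operators exist, and their ranges are nested, with dense union in $C[0,\ell]$. But $\varphi_1$ is a multiple of $\sin^{2m}((\ell-x)/2)$, which concentrates at $\ell-\pi$. Hence $t_1\to\ell-\pi>0$, and the operators do not converge to the identity.
\end{example}

The criterion of Theorem \ref{ThmConv} is expressed in the nodes, which by Theorem \ref{ThmMain} are the free parameters of the problem. We do not give an equivalent condition written directly in terms of arbitrary complex eigenvalues. The last example shows that such a condition must involve the length of the interval, and cannot be the M\"untz condition.

Finally, the substitution $x=e^t$ with $\lambda_0=0$ and $\lambda_1=1$ carries Theorems \ref{ThmMain} and \ref{ThmConv} over to M\"untz spaces on an interval $[a,b]$ with $a>0$. Complex exponents must be allowed, and repeated exponents contribute powers of $\log x$. Every partition of $[a,b]$ is then the set of nodes of exactly one M\"untz--Bernstein operator fixing $1$ and $x$, and these operators converge to the identity precisely when the mesh tends to zero.

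\end{document}
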